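\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\title{Genus zero Gopakumar--Vafa invariants and jet differentials of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\O{\mathcal{O}}

\begin{document}

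\begin{abstract}
We prove an exact formula for the number of jet differentials on a polarized Calabi--Yau threefold in terms of its genus zero Gopakumar--Vafa invariants, in the range where the relevant rational curves are isolated, disjoint and of length one. The formula is a $q$-deformation of the quantum corrected volume of mirror symmetry. The proof shows that the higher cohomology of jet differentials is carried by rational curves, and then computes what each curve contributes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi--Yau threefold, by which we mean a smooth complex projective threefold with $K_X\cong\O_X$. Its genus zero Gromov--Witten and Gopakumar--Vafa invariants are given by
\[
\GW_\beta:=\deg\,[\overline{\mathcal M}_{0,0}(X,\beta)]^{\rm vir},\qquad
\sum_{\beta>0}\GV_\beta\sum_{k\geq1}\frac{Q^{k\beta}}{k^3}:=\sum_{\beta>0}\GW_\beta\, Q^\beta .
\]

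The weight $k^{-3}$ goes back to \cite{CdlOGP91, AM93, Voi96}. That the $\GV_\beta$ are integers is a theorem of Ionel--Parker \cite{IP18}. Chou \cite{Cho23} reproved it algebraically by writing the $\GV_\beta$ in terms of quantum $K$-invariants. The latter obey a $q$-deformed multiple cover formula \cite{JM19, GS22, CL23}, and they are integers because they are virtual Euler characteristics on moduli spaces of stable maps.

In this paper we show that a $q$-deformed multiple cover formula also governs the dimensions of actual spaces of sections on $X$ itself. No moduli space or virtual class enters the definition of these spaces.

Let $E_m$ be the Green--Griffiths bundle of jet differentials of weight $m$ \cite{GG80}. Its sections are polynomial differential operators on arcs $\varphi(t)$ in $X$, where the $j$-th derivative has weight $j$. Thus $E_0=\O_X$ and $E_1=\Omega_X$. Write $(q)_n=\prod_{j=1}^n(1-q^j)$ for $0\le n\leq\infty$, and put
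\[
\Phi_a(q):=\sum_{N>a}N(N-a)\frac{q^N}{1-q^N}\qquad(a\geq0).
\]
For an ample line bundle $L$ and $b\geq1$, define the power series $Z_b(q)$ by
\begin{equation}\label{eqn:Z}
\begin{split}
(q)_\infty^3\, Z_b(q):={}&\frac{L^3}{6}b^3+(c_2(X)\cdot L)\,b\,\Big(\frac1{12}-\sum_{N\geq1}\frac{Nq^N}{1-q^N}\Big)\\
&-\frac{\chi(X)}2\,\Phi_0(q)+\sum_{\beta>0}\GV_\beta\,\Phi_{bL\cdot\beta}(q),
\end{split}
\end{equation}
where $\chi(X)$ is the topological Euler characteristic.

\begin{theorem}\label{Theorem}
Let $X$ be a Calabi--Yau threefold, $L$ an ample line bundle, $d\geq0$ an integer, and $0<A<d+1$.
\begin{enumerate}
\item Assume that the rational curves of $L$-degree at most $d$ are finite in number, smooth and pairwise disjoint, with normal bundles $\O(-1)^{\oplus2}$ or $\O\oplus\O(-2)$. Then there is $b_0$ such that
\[
\dim H^0(X,E_m\otimes L^b)=\Coeff\big(q^m;Z_b(q)\big)
\]
for all $b\geq b_0$ and all $0\le m\leq Ab$.
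\item Assume only that these curves are contracted by an analytic flopping contraction. Then the same statement holds with $\geq$ in place of $=$.
\end{enumerate}
\end{theorem}

A general quintic satisfies the hypothesis of (1) with $d=4$, by \cite{Kat86, JK96}.

\begin{corollary}
For a general quintic threefold and $L=\O(1)$, the equality in Theorem~\ref{Theorem} holds for every $A<5$. In particular, the numbers $2875$, $609250$, $317206375$ and $242467530000$ can be read off from the dimensions of the spaces $H^0(X,E_m\otimes L^b)$.
\end{corollary}

The multiple covers become visible after expanding
\[
\Phi_a(q)=\sum_{k\geq1}q^{ka}\Big(\frac{a\,q^k}{(1-q^k)^2}+\frac{q^k(1+q^k)}{(1-q^k)^3}\Big).
\]
Put $q=e^{-t/b}$, multiply the right side of \eqref{eqn:Z} by $(t/b)^3$, and let $b\to\infty$ term by term. The result is
\[
\frac{L^3}{6}t^3-\zeta(2)(c_2(X)\cdot L)\,t-\zeta(3)\chi(X)+\sum_{\beta>0}\GW_\beta\,(tL\cdot\beta+2)\,e^{-tL\cdot\beta}.
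\]
This is the quantum corrected volume of $X$, that is, the pairing of the $J$-function with the Gamma class \cite{Iri09}. The proof of (1) identifies both parts of \eqref{eqn:Z}. The Gamma class terms come from the Euler characteristic of $E_m\otimes L^b$, and the instanton sum comes from its first cohomology group.

Theorem~\ref{Theorem} does not reach all degrees. On the quintic its hypothesis fails at $d=5$, where nodal curves appear \cite{Vai95}. We do not know whether the equality holds whenever the rational curves of degree at most $d$ are finite in number. The two halves of the proof are more general than the theorem. Proposition~\ref{prop_local_global} holds for smooth projective varieties of any dimension at least two, with no condition on $K_X$. Propositions~\ref{prop_node} and~\ref{prop_width} hold for all $m\geq0$ and $b\geq0$, so they include covers of every degree.

The expectation that $J$-functions and Gamma classes come from spaces of holomorphic discs is due to Givental \cite{Giv95}; see also \cite{GI19}. For flag varieties it takes an exact $K$-theoretic form in the work of Braverman--Finkelberg \cite{BF14}. The asymptotic count of jet differentials on varieties of general type is due to Green--Griffiths and Demailly \cite{GG80, Dem11}, and jets are used in \cite{DGG26} to construct rational curves when $K_X$ is not nef. The closest precedent for the instanton term is the contribution of $(-2)$-curves to symmetric differentials on surfaces \cite{BdO06, BTVA22}.

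In section~\ref{sec:jets}, we collect what we need about jet differentials and flopping contractions. In section~\ref{sec:proof}, we use Pad\'e approximation to confine the higher cohomology of $E_m\otimes L^b$ to the rational curves. We then compute it near each curve by symmetric functions.

\section{Jet differentials}\label{sec:jets}

Nothing in this section is new. We refer to \cite{GG80, Dem11} for jet bundles.

\subsection{The Green--Griffiths bundles}\label{sec:2.1}

Let $X$ be a smooth variety of dimension $n\geq2$. Let $J_kX$ be the scheme of maps $\varphi:\operatorname{Spec}\CC[t]/(t^{k+1})\to X$, and let $J_\infty X=\varprojlim J_kX$. A function $g$ on $X$ gives functions $g^{[j]}$ on these schemes by
\[
g(\varphi(t))=\sum_j g^{[j]}(\varphi)\,t^j .
\]
In local coordinates $z_1,\dots,z_n$, the structure sheaf of $J_kX$ is the polynomial algebra over $\O_X$ in the $z_i^{[j]}$ with $1\leq j\leq k$. Give $z_i^{[j]}$ weight $j$. The part of weight $m$ is a vector bundle $E_{k,m}$ on $X$, and $E_m=E_{k,m}$ for $k\geq m$.

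A change of coordinates acts on $z^{[j]}$ by the Jacobian matrix, up to a polynomial in variables of lower order. Fix $k$. To a monomial attach its degrees $\ell=(\ell_j)_{j>k}$ in the groups of variables $z^{[j]}$, and order the $\ell$ lexicographically, starting from the largest $j$. This filters $E_m$ with quotients
\begin{equation}\label{eqn:gr}
\gr_\ell=E_{k,m'}\otimes\bigotimes_{j>k}\Sym^{\ell_j}\Omega_X,\qquad m'+\sum_{j>k}j\ell_j=m .
\end{equation}
We write $|\ell|=\sum\ell_j$. If $\sigma$ is a section of $E_{k,m'}$ and all $j_i>k$, then $\sigma\prod_ig_i^{[j_i]}$ has image $\sigma\prod_i dg_i$ in the corresponding quotient.

Let $\pi:X_k=\operatorname{Proj}\bigoplus_mE_{k,m}\to X$. This is a bundle of weighted projective spaces, and its points are the nonconstant $k$-jets up to rescaling of $t$. Let $\xi$ be the class of $\O(1)$. It is a $\pi$-ample $\mathbb Q$-Cartier Weil divisor class, and $\pi_*\O(m\xi)=E_{k,m}$.

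\subsection{The Euler characteristic via HRR}

Let $X$ be a Calabi--Yau threefold with Chern roots $x_1,x_2,x_3$. By \eqref{eqn:gr} with $k=0$,
\[
\begin{split}
\sum_m{\rm ch}(E_m)\,q^m&=\prod_{j\geq1}\prod_{i=1}^3\frac1{1-q^je^{-x_i}}\\
&=\frac1{(q)_\infty^3}\Big(1-c_2\sum_{N\geq1}\frac{Nq^N}{1-q^N}-\frac{c_3}2\sum_{N\geq1}\frac{N^2q^N}{1-q^N}\Big).
\end{split}
\]
Since ${\rm td}(X)=1+c_2/12$, the Hirzebruch--Riemann--Roch formula gives
\begin{equation}\label{eqn:chi}
\sum_m\chi(X,E_m\otimes L^b)\,q^m=Z_b(q)-\frac1{(q)_\infty^3}\sum_{\beta>0}\GV_\beta\,\Phi_{bL\cdot\beta}(q).
\end{equation}

\subsection{Flopping contractions}

\begin{definition}
A \emph{contraction} is a proper bimeromorphic morphism $c:X\to X_0$ onto a normal complex space that is an isomorphism over the complement of a finite set. It is \emph{flopping} if $X$ is a smooth threefold, the fibres have dimension at most one, and $K_X$ has degree zero on every contracted curve.
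\end{definition}

For $\nu\geq1$, let $\CC^*$ act on $(x_1,x_2,u_1,u_2,w)$ with weights $(1,1,-1,-1,0)$, and put
\[
Y_\nu:=\{(x_1,x_2)\neq0,\ \ x_1u_1-x_2u_2=w^\nu\}/\CC^* .
\]
The affinization of $Y_\nu$ is a flopping contraction of the curve $u_1=u_2=w=0$. We write $\O(b)$ for the pullback of $\O_{\PP^1}(b)$ by $[x_1:x_2]$. Near the curve, every line bundle is of this form. The variety $Y_1$ is the total space of $\O_{\PP^1}(-1)^{\oplus2}$.

\begin{proposition}[{\cite[\S5]{Rei83}, \cite{BKL01}}]\label{prop_Reid}
Let $C$ be a smooth rational curve in a smooth threefold, with normal bundle $\O(-1)^{\oplus2}$ or $\O\oplus\O(-2)$. If $C$ does not move, then for some $\nu\geq1$ it has a neighbourhood isomorphic to a neighbourhood of the contracted curve of $Y_\nu$. It contributes $\nu$ to $\GV_{[C]}$ and $0$ to $\GV_{k[C]}$ for $k\geq2$.
\end{proposition}

\begin{proposition}[\cite{Fri86, BKL01, NW21}]\label{prop_deform}
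Over a neighbourhood of a singular point of $X_0$, a flopping contraction has a one-parameter deformation whose general member contracts finitely many disjoint smooth rational curves with normal bundle $\O(-1)^{\oplus2}$. The number of these curves of class $\beta$ is the contribution of the original fibre to $\GV_\beta$.
\end{proposition}

\section{Proof of Theorem~\ref{Theorem}}\label{sec:proof}

In sections~\ref{sec:3.1} and~\ref{sec:3.2}, $X$ is any smooth projective variety of dimension at least two, $L$ is ample, and $c:X\to X_0$ is a contraction that contracts every rational curve of degree at most $d$. We prove there that the higher cohomology of $E_m\otimes L^b$ is local over $X_0$. In section~\ref{sec:3.3}, we compute the local terms for flopping contractions. The last section puts the two together.

\subsection{Jets of rational curves}\label{sec:3.1}

Call the finitely many points of $X_0$ over which $c$ is not an isomorphism \emph{special}, and let $S\subset X$ be their preimage. Choose disjoint neighbourhoods $V_o$ of the special points $o$, and on each $V_o$ choose finitely many functions $g_i$ that embed it in an affine space. Coherent analytic sheaves on projective varieties are regarded as algebraic ones.

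Let $s_0,s_1\in H^0(X,L)$. A local trivialization of $L$ turns them into power series $s_0(t),s_1(t)$ along an arc. For $1\leq j\leq k-d$, let $\Delta_j(s_0,s_1)$ be the determinant of the linear map
\[
(u,v)\longmapsto u(t)s_1(t)-v(t)s_0(t)\bmod t^{j+d+1},\qquad \deg u\leq d,\quad\deg v\leq j-1 .
\]
Multiplying both series by a unit $h(t)$ multiplies the determinant by $h(0)^{j+d+1}$. Its weight is $\binom{j+d+1}2-\binom{d+1}2-\binom j2=j(d+1)$. Hence
\begin{equation}\label{eqn:Delta}
\Delta_j(s_0,s_1)\in H^0\big(X,E_{k,j(d+1)}\otimes L^{j+d+1}\big).
\end{equation}
The next lemma is a truncated form of Kronecker's rationality criterion.

\begin{lemma}\label{lemma_Pade}
Let $L$ be very ample and fix $J\geq1$. The following holds for all large $k$. If all $\Delta_j(s_0,s_1)$ with $J\leq j\leq k-d$ vanish at a $k$-jet $\varphi$, then $\varphi$ agrees modulo $t^{k-d+1}$ with a morphism $f:\PP^1\to X$ of degree at most $d$, possibly constant.
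\end{lemma}

\begin{proof}
Suppose that $s_0(\varphi(0))\neq0$, and put $y=s_1(t)/s_0(t)$. For each $j$ in the given range there is a pair $(u_j,v_j)\neq0$ as above with $u_jy\equiv v_j\bmod t^{j+d+1}$. Necessarily $u_j\neq0$. The polynomial $u_jv_{j+1}-u_{j+1}v_j$ has degree at most $j+d$ and is divisible by $t^{j+d+1}$, so it vanishes. Thus $R(s_0,s_1):=v_j/u_j$ does not depend on $j$. Taking $j=J$ shows that it has degree at most $\max(J,d)$ and at most $d$ poles in $\mathbb A^1$, counted with multiplicity. Taking $j=k-d$ shows that it agrees with $y$ modulo $t^{k-d+1}$.

Embed $X$ by $|L|$, and apply this to affine coordinates around $\varphi(0)$. We obtain a map $f$ from $\PP^1$ to projective space that agrees with $\varphi$ modulo $t^{k-d+1}$. Its degree is bounded independently of $k$ and $\varphi$. A rational function of bounded degree that vanishes to order $k-d+1$ is zero when $k$ is large. Applied to the equations of $X$, this shows that $f$ maps to $X$.

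Suppose that $f$ is not constant. Choose $s_0$ nonzero at $f(0)$ and $f(\infty)$, and then $s_1$ such that $f^*s_0$ and $f^*s_1$ have no common zero. The function $f^*(s_1/s_0)$ has $\deg f$ poles in $\mathbb A^1$. By the same vanishing argument it equals $R(s_0,s_1)$. Hence $\deg f\leq d$.
\end{proof}

\begin{lemma}\label{lemma_nef}
Let $0<A<d+1$ be rational. For all large $k$ there are an ideal $\fb\subset\O_{X_k}$, trivial outside $\pi^{-1}(S)$, and a rational $\gamma>0$ with the following property. If $Y\to X_k$ is a surjective morphism from a smooth projective variety and $\fb\O_Y=\O_Y(-D)$, then $A\xi+L-\gamma D$ is nef on $Y$.
\end{lemma}

\begin{proof}
Replacing $(L,A,d)$ by $(L^p,pA,p(d+1)-1)$, we may assume that $L$ is very ample. Choose $J$ with $j(d+1)\geq A(j+d+1)$ for all $j\geq J$. Let $\Omega'\subset\Omega_X$ be the subsheaf that is generated by the $dg_i$ over each $V_o$ and equals $\Omega_X$ outside $S$. Choose $a$ such that $\Omega'\otimes L^a$ is globally generated. Let $k$ be so large that Lemma~\ref{lemma_Pade} holds and $k-d+1\geq Aa$.

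Select finitely many of the $\Delta_j(s_0,s_1)$ with $J\leq j\leq k-d$ that have the same common zeros as all of them. Over $V_o$, add to this list the functions $g_i^{[j]}$ with $1\leq j\leq k$. Each member $\sigma$ of the list is a section of some $E_{k,w}\otimes L^e$ with $w>0$ and $Ae\leq w$, by \eqref{eqn:Delta}. Let $M$ be a common multiple of the weights $w$. Over $V_o$, let $\fb$ be the ideal generated by the sections $\sigma^{M/w}$. Outside $S$, some $g_i^{[j]}$ is nonzero at any nonconstant jet. So $\fb$ extends by the unit ideal to all of $X_k$. Put $\gamma=A/M$.

Let $C\subset Y$ be an irreducible curve. Since $L$ is nef, it suffices to find $w>0$ and $e$ with $Ae\leq w$ and
\begin{equation}\label{eqn:curve}
\big(M\xi+\tfrac{Me}wL-D\big)\cdot C\geq0 .
\end{equation}
There are three cases.

If $C$ lies over $S$, then it lies over one special point $o$. Over $V_o$ the effective divisors $\operatorname{div}(\sigma^{M/w})-D$ have no common point. One of them does not contain $C$, which gives \eqref{eqn:curve}.

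If one of the selected $\Delta_j$ is not identically zero on $C$, then $\operatorname{div}(\Delta_j^{M/w})-D$ is an effective divisor on $Y$ that does not contain $C$. Again \eqref{eqn:curve} follows.

In the remaining case, a general point of $C$ lies over $X\setminus S$, which meets no rational curve of degree at most $d$. By Lemma~\ref{lemma_Pade}, the jets parametrized by $C$ are constant modulo $t^{k-d+1}$. Let $j$ be the largest integer such that they are all constant modulo $t^j$. Then $k-d+1\leq j\leq k$. The coefficient of $t^j$ in such a jet is a tangent vector. Pairing it with a one-form $\eta$ defines a function $\eta^{[j]}$ of weight $j$ on these jets, and $(dg)^{[j]}=g^{[j]}$. Choose $\eta\in H^0(X,\Omega'\otimes L^a)$ such that $\eta^{[j]}$ is not identically zero on $C$. Locally near $S$, $\eta^{[j]}$ is an $\O_X$-linear combination of the $g_i^{[j]}$. So on the normalization of $C$, the divisor of $(\eta^{[j]})^{M/j}$ is at least the pullback of $D$. This gives \eqref{eqn:curve} with $(w,e)=(j,a)$.
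\end{proof}

\subsection{Relation between global and local cohomology}\label{sec:3.2}

\begin{proposition}\label{prop_local_global}
For every $0<A<d+1$ there is $b_0$ such that
\[
H^i(X,E_m\otimes L^b)\cong H^0\big(X_0,R^ic_*(E_m\otimes L^b)\big)
\]
for all $i\geq1$, $b\geq b_0$ and $m\leq Ab$.
\end{proposition}

\begin{proof}
The sheaves $R^ic_*$ have finite support for $i\geq1$. By the Leray spectral sequence, it suffices to show that $c_*(E_m\otimes L^b)$ has no higher cohomology on $X_0$. For any $k$, the filtration \eqref{eqn:gr} induces a filtration of this sheaf with quotients
\[
\mathcal G_\ell\subset c_*(\gr_\ell\otimes L^b).
\]
We will find in each $\mathcal G_\ell$ a subsheaf of finite colength with no higher cohomology. This proves the proposition.

\emph{Step 1: a lower bound for $\mathcal G_\ell$.} Over $V_o$, consider the map
\[
\bigoplus_ic_*T_X\to c_*(\Omega_X\otimes T_X),\qquad (v_i)\mapsto\sum_i dg_i\otimes v_i .
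\]
It is surjective away from $o$. Hence there is an ideal $\fa\subset\O_{X_0}$, trivial away from the special points and independent of $k$, such that for every $h\in\fa_o$ we can write $h\cdot{\rm id}_{\Omega_X}=\sum dg_i\otimes v_i$ near $c^{-1}(o)$.

Let $\sigma$ be a section of $\gr_\ell\otimes L^b$ near $c^{-1}(o)$, and let $h_1,\dots,h_{|\ell|}\in\fa_o$. View $\sigma$ as a section of $E_{k,m'}\otimes L^b\otimes\Omega_X^{\otimes|\ell|}$, and apply the above identity in each factor. We get
\[
h_1\cdots h_{|\ell|}\,\sigma=\sum_I\sigma_I\,dg_{i_1}\cdots dg_{i_{|\ell|}},
\]
where the $\sigma_I$ are sections of $E_{k,m'}\otimes L^b$ near $c^{-1}(o)$. By section~\ref{sec:2.1}, the right side lifts to the filtered piece of $E_m\otimes L^b$. Therefore
\begin{equation}\label{eqn:lower}
\fa^{|\ell|}\cdot c_*(\gr_\ell\otimes L^b)\subset\mathcal G_\ell .
\end{equation}

\emph{Step 2: vanishing.} Let $r$ bound the number of generators of each $\fa_o$. Choose $a$ such that $\Omega_X\otimes L^a$ and $\fa\O_X\otimes L^a$ are globally generated. Choose a rational $A'$ with $A<A'<d+1$. Fix $k\geq2aA'$ for which Lemma~\ref{lemma_nef} holds with $A'$.

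Let $\rm Fl$ be the bundle of complete flags of $\Omega_X$, and put $W=X_k\times_X{\rm Fl}$. The variety $W$ has quotient singularities and $-K_W$ is ample over $X$. Choose $b_1$ such that $H=-K_W+b_1L$ is ample. Take a log resolution $\mu:Y\to W$ with $\fb\O_Y=\O_Y(-D)$ and $\fa\O_Y=\O_Y(-F)$, and let $f:Y\to X_0$ be the composite map.

The bundle $\gr_\ell\otimes L^b$ is a direct sum of bundles
\[
\mathcal E=E_{k,m'}\otimes S_\lambda\Omega_X\otimes L^b,\qquad|\lambda|=|\ell|,
\]
where $S_\lambda$ is a Schur functor. Let $Q_\lambda$ be the line bundle on $\rm Fl$ whose direct image is $S_\lambda\Omega_X$. Then $Q_\lambda+a|\ell|L$ is nef, and $\mathcal E$ is the direct image of $\O_W(B)$ with $B=m'\xi+Q_\lambda+bL$. For $0\leq j\leq|\ell|+r$, put
\[
P_j=\mu^*(B-K_W)-\frac{m'\gamma}{A'}D-jF,\qquad\mathcal M_j=\O_Y(K_Y+\lceil P_j\rceil).
\]
Omitting pullbacks, we have
\[
P_j\equiv H+\frac{m'}{A'}(A'\xi+L-\gamma D)+(Q_\lambda+a|\ell|L)+j(aL-F)+\rho L,
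\]
where $\rho=b-b_1-m'/A'-a|\ell|-aj$. Since $m'+k|\ell|\leq m\leq Ab$ and $k\geq2aA'$,
\[
\rho\geq(1-A/A')\,b-b_1-ar .
\]
Choose $b_0$ so that the right side is nonnegative for $b\geq b_0$. Then every $P_j$ is the sum of $\mu^*H$ and a nef class. The Kawamata--Viehweg theorem and its relative form \cite[\S9.1]{Laz04} give
\[
H^i(Y,\mathcal M_j)=0,\qquad R^if_*\mathcal M_j=0\qquad(i\geq1).
\]
The relative form applies because the Moishezon space $X_0$ is an algebraic space and the assertion is \'etale local. It follows that $f_*\mathcal M_j$ has no higher cohomology. It is a subsheaf of $c_*\mathcal E$, and it equals $c_*\mathcal E$ away from the special points because $W$ is log terminal.

\emph{Step 3: division.} We argue as in the proof of Skoda's theorem \cite[\S9.6]{Laz04}. Near $f^{-1}(o)$, a set of $r$ generators of $\fa_o$ generates $\O_Y(-F)$. For $r\leq j\leq|\ell|+r$ we therefore have an exact Koszul complex
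\[
0\to\mathcal M_{j-r}\to\cdots\to\mathcal M_{j-1}^{\oplus r}\to\mathcal M_j\to0 .
\]
Its terms have no higher direct images, so $f_*\mathcal M_j=\fa\cdot f_*\mathcal M_{j-1}$. Hence $f_*\mathcal M_{|\ell|+r}\subset\fa^{|\ell|}c_*\mathcal E$. By \eqref{eqn:lower}, the sum of the sheaves $f_*\mathcal M_{|\ell|+r}$ over the summands $\mathcal E$ is the required subsheaf of $\mathcal G_\ell$.
\end{proof}

\subsection{Relations between GV and local cohomology}\label{sec:3.3}

We prove three local formulas. Write $(y;q)_\infty=\prod_{j\geq0}(1-yq^j)$ and $\qbin ni=(q)_n/\big((q)_i(q)_{n-i}\big)$, with $\qbin ni=0$ unless $0\le i\le n$.

\begin{proposition}\label{prop_node}
For every $b\geq0$,
\[
\sum_m\dim H^1\big(Y_1,E_m(b)\big)\,q^m=\frac{\Phi_b(q)}{(q)_\infty^3}.
\]
\end{proposition}

\begin{proof}
We compute $H^0$ and the Euler characteristic separately, and take the difference.

Put $\mathcal H=\bigoplus_mH^0(Y_1,E_m(b))$. The scheme $J_kY_1$ is the quotient of $J_k\big((\CC^2\setminus0)\times\CC^2\big)$ by $J_k\CC^*$. By Hartogs' theorem, $\mathcal H$ consists of the polynomials in the $x_i^{[a]},u_i^{[a]}$, $a\geq0$, that have $\CC^*$-weight $b$ and are killed by the derivations
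\[
D_j:\quad x_i^{[a]}\mapsto x_i^{[a-j]},\qquad u_i^{[a]}\mapsto-u_i^{[a-j]}\qquad(j\geq1).
\]
Here variables with negative index are zero. Fix the degree $n_i$ in the variables $x_i^{[a]}$ and the degree $e_i$ in the variables $u_i^{[a]}$. Put $n=n_1+n_2$ and $e=e_1+e_2$, so that $n=b+e$.

We pass to graded duals, following Feigin--Stoyanovsky \cite{FS94}. Pair a monomial $x^{[a_1]}\cdots x^{[a_s]}$ with a symmetric polynomial in $\alpha_1,\dots,\alpha_s$ by taking the coefficient of $\alpha_1^{a_1}\cdots\alpha_s^{a_s}$. The dual of the space of all polynomials of our multidegree is then the coordinate ring of the space of monic polynomials $A_1,A_2,B_1,B_2$ in a variable $\tau$, of degrees $n_1,n_2,e_1,e_2$. The transpose of $D_j$ is multiplication by the $j$-th power sum of the roots of $A_1A_2$ minus that of the roots of $B_1B_2$. By Newton's identities, the dual of this multigraded piece of $\mathcal H$ is the coordinate ring of the scheme
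\begin{equation}\label{eqn:Sigma}
\Sigma=\{A_1A_2=\tau^bB_1B_2\}.
\end{equation}
Let $\BB$ be the affine space of pairs $(B_1,B_2)$. The map $\Sigma\to\BB$ is a base change of the multiplication map $(A_1,A_2)\mapsto A_1A_2$. So it is finite and flat, and its fibre over the origin is the spectrum of the cohomology ring of the Grassmannian ${\rm Gr}(n_1,n)$. The Hilbert series of $\O(\Sigma)$ is therefore
\begin{equation}\label{eqn:Hilb}
\qbin n{n_1}\frac1{(q)_{e_1}(q)_{e_2}} .
\end{equation}
Define $h_e$ and $G_n$ by
\[
\sum_eh_ey^e=(y;q)_\infty^{-2},\qquad G_n=(q)_n\,h_n=\sum_i\qbin ni .
\]
Summing \eqref{eqn:Hilb}, the part of $\mathcal H$ of degree $e$ in $u$ has Hilbert series $h_eG_{b+e}$. (For $e=0$ this is the graded dimension of a local Weyl module of $\mathfrak{sl}_2$; see \cite{CP01}.)

Now push $E_m(b)$ forward to $\PP^1$, and let $F_{m,e}$ be the part of degree $e$ for the scaling of the fibres. By \eqref{eqn:gr}, we have in $K$-theory
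\[
\sum_{m,e}F_{m,e}\,q^my^e=\O(b)\prod_{j\geq1}\frac1{1-q^j\O(-2)}\prod_{j\geq0}\frac1{(1-yq^j\O(1))^2}.
\]
Hence $\sum_m\chi(F_{m,e})q^m=h_e\,\chi_{b+e}$, where
\[
\chi_n:=\frac1{(q)_\infty}\Big(n+1-2\sum_{j\geq1}\frac{q^j}{1-q^j}\Big).
\]
It follows that
\begin{equation}\label{eqn:h1e}
\sum_m\dim H^1(\PP^1,F_{m,e})\,q^m=h_e\,(G_{b+e}-\chi_{b+e}).
\end{equation}
The case $e=0$ and Serre vanishing show that $G_n-\chi_n\to0$ $q$-adically as $n\to\infty$.

Let $\theta=y\,d/dy$. We claim that for $n\geq0$,
\begin{equation}\label{eqn:Gn}
G_n=\frac1{(q)_\infty^3}\sum_{k\geq0}\theta\big[y^{n+1}(qy;q)_\infty^2\big]_{y=q^k}.
\end{equation}
The identity $(y;q)_\infty=(1-y)(qy;q)_\infty$ gives the recursion
\[
G_{n+1}-2G_n+G_{n-1}=q^nG_{n-1}\qquad(n\geq1).
\]
The right side of \eqref{eqn:Gn} satisfies it too. Indeed, the second difference of the $k$-th summand is $\theta[y^n(y;q)_\infty^2]_{y=q^k}$. This is zero for $k=0$, and for $k\geq1$ it equals $q^n\theta[y^n(qy;q)_\infty^2]_{y=q^{k-1}}$. The term $k=0$ of \eqref{eqn:Gn} is $\chi_n$, and the other terms are divisible by $q^{n+1}$. So the difference of the two sides of \eqref{eqn:Gn} is a solution of the recursion that tends to $0$. Since $1-q^n$ is a unit, the recursion can be run backwards in $\mathbb Z[\![q]\!]$. The difference therefore vanishes for all $n$.

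Insert \eqref{eqn:Gn} into \eqref{eqn:h1e} and sum over $e$. The result is
\[
\frac1{(q)_\infty^3}\sum_{k\geq1}\theta\Big[y^{b+1}\frac{(qy;q)_\infty^2}{(y;q)_\infty^2}\Big]_{y=q^k}
=\frac1{(q)_\infty^3}\sum_{k\geq1}\theta\Big[\frac{y^{b+1}}{(1-y)^2}\Big]_{y=q^k}.
\]
The proposition follows, because $\theta[y^{b+1}/(1-y)^2]=\sum_{N>b}N(N-b)y^N$.
\end{proof}

\begin{proposition}\label{prop_width}
For every $\nu\geq1$ and $b\geq0$,
\[
\sum_m\dim H^1\big(Y_\nu,E_m(b)\big)\,q^m=\nu\,\frac{\Phi_b(q)}{(q)_\infty^3}.
\]
\end{proposition}

\begin{proof}
The functions $p_i=x_iu_i$ define a map $Y_1\to\CC^2$, and $Y_\nu$ is its base change along $(z,w)\mapsto(z,z-w^\nu)$. Put
\[
T=\CC[p_1^{[a]},p_2^{[a]}:a\geq0],\qquad T'=\CC[z^{[a]},w^{[a]}:a\geq0].
\]

\emph{Step 1: $\mathcal H$ is a free $T$-module.} Let $\overline{\mathcal H}$ be the quotient of $\mathcal H$ by all the $p_i^{[a]}$. Let $\Sigma_i$ be the scheme \eqref{eqn:Sigma} with $n_i$ and $e_i$ lowered by one. Let $\iota_i:\mathbb A^1\times\Sigma_i\to\Sigma$ multiply $A_i$ and $B_i$ by $\tau-s$, where $s\in\mathbb A^1$. The transpose of multiplication by $p_i^{[a]}$ sends $f\in\O(\Sigma)$ to the coefficient of $s^a$ in $\iota_i^*f$. So the dual of a multigraded piece of $\overline{\mathcal H}$ is
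\[
K=\{f\in\O(\Sigma):\iota_1^*f=\iota_2^*f=0\}.
\]

Let $\Sigma_0\subset\Sigma$ be the closed subscheme where $B_2$ divides $A_1$ and $B_1$ divides $A_2$, and let $I$ be its ideal. Writing $A_1=C_1B_2$ and $A_2=C_2B_1$, we get
\[
\Sigma_0\cong\BB\times\{C_1C_2=\tau^b\},\qquad\deg C_1=b_1:=n_1-e_2,\quad\deg C_2=b_2:=n_2-e_1 .
\]
It is empty unless $b_1,b_2\geq0$. Consider the open subset of $\BB$ where the roots of $B_1B_2$ are simple and nonzero, and pass to the \'etale cover that orders them. There $\Sigma$ is a disjoint union of open and closed pieces, indexed by the ways of distributing these roots between $A_1$ and $A_2$. If a root of $B_i$ goes to $A_i$, the piece factors through $\iota_i$. The only other piece is $\Sigma_0$. Hence $IK=0$ over this open set, and so $IK=0$ everywhere by flatness over $\BB$.

Thus $K\subset\operatorname{Hom}_{\O(\Sigma)}(\O(\Sigma_0),\O(\Sigma))$. If $\Sigma_0$ is nonempty, both rings are graded Gorenstein and are finite and flat over $\BB$. Their fibres over the origin have socles of weights $b_1b_2$ and $n_1n_2$. By Gorenstein duality, this module of homomorphisms is $\O(\Sigma_0)$ with its generator in weight $n_1n_2-b_1b_2$. So the Hilbert series of $K$ is coefficientwise at most
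\[
q^{n_1n_2-b_1b_2}\qbin b{b_1}\frac1{(q)_{e_1}(q)_{e_2}} .
\]

The part of $T$ of degree $c_i$ in the $p_i^{[a]}$ has Hilbert series $1/\big((q)_{c_1}(q)_{c_2}\big)$. Put $r_i=e_i-c_i$. In multidegree $(n_1,n_2,e_1,e_2)$, the Hilbert series of $T\otimes\overline{\mathcal H}$ is then at most
\[
\frac1{(q)_{e_1}(q)_{e_2}}\sum_{c_1+b_1+r_2=n_1}\qbin{e_1}{c_1}\qbin b{b_1}\qbin{e_2}{r_2}\,q^{r_1b_1+r_1r_2+(b-b_1)r_2}.
\]
By the $q$-Vandermonde identity this equals \eqref{eqn:Hilb}. A homogeneous lift of a basis of $\overline{\mathcal H}$ gives a surjection $T\otimes\overline{\mathcal H}\to\mathcal H$, which must therefore be an isomorphism.

\emph{Step 2: base change.} Put $N=\bigoplus_mH^1(Y_1,E_m(b))$. The two affine charts $x_i\neq0$ give an exact sequence of $T$-modules
\[
0\to\mathcal H\to\check C^0\to\check C^1\to N\to0 .
\]
Jet schemes commute with fibre products. So the \v Cech complex for $Y_\nu$ is $\check C^\bullet\otimes_TT'$, and
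\[
\bigoplus_mH^1(Y_\nu,E_m(b))=N\otimes_TT' .
\]

On each chart, the map $Y_1\to\CC^2$ has the form $(x,u,u')\mapsto(xu,u')$. The map on $k$-jets induced by $(x,u)\mapsto xu$ is flat, because it is homogeneous and its zero fibre $\{\operatorname{ord}x+\operatorname{ord}u\geq k+1\}$ has the expected dimension $k+1$. Hence $\check C^0$ and $\check C^1$ are flat over $T$. By Step 1, $N$ has flat dimension at most two. Its minimal free resolution, graded by weight and by degree in $u$, therefore has the form
\[
0\to F_2\to F_1\to F_0\to N\to0 .
\]
Each weight space of $N$ is finite dimensional, so each $F_i$ has finitely many generators of any given weight.

Let $T_0=\CC[p_1,p_2]$ and $T_0'=\CC[z,w]$ be the parts of weight zero. In a fixed weight, $F_\bullet\otimes_TT'$ is a complex of length two of finite free $T_0'$-modules. Its homology has finite length, since $p_1$ and $p_2$ act locally nilpotently on $N$. As $T'_0$ has depth two, the acyclicity lemma shows that it has homology only in degree zero. The Hilbert series of $N\otimes_TT'$ is thus the graded Euler characteristic $\chi(F_\bullet\otimes_TT')$.

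Filter $T$ and $T'$ by weight. The quotients are free over $T_0$ and $T_0'$ respectively, and in both cases their ranks are the coefficients of $(q)_\infty^{-2}$. Since $T_0'$ is free of rank $\nu$ over $T_0$,
\[
\chi(F_\bullet\otimes_TT')=\frac{\chi(F_\bullet\otimes_TT_0')}{(q)_\infty^2}=\nu\,\frac{\chi(F_\bullet\otimes_TT_0)}{(q)_\infty^2}=\nu\,\chi(F_\bullet).
\]
The result now follows from Proposition~\ref{prop_node}.
\end{proof}

\begin{proposition}\label{prop_flop}
Let $c:X\to X_0$ be any flopping contraction, $o$ a singular point of $X_0$, and $L$ a line bundle that is nef on $c^{-1}(o)$. Let $\GV^o_\beta$ be the contribution of $c^{-1}(o)$ to $\GV_\beta$. Then, coefficientwise,
\[
\sum_m\dim R^1c_*(E_m\otimes L)_o\;q^m\ \geq\ \frac1{(q)_\infty^3}\sum_\beta\GV^o_\beta\,\Phi_{L\cdot\beta}(q).
\]
Equality holds if $L$ is trivial.
\end{proposition}

\begin{proof}
Take the deformation of Proposition~\ref{prop_deform} over a small disc. The line bundle $L$ extends, because line bundles near the fibre are classified by their first Chern classes. The bundle $E_m$ extends as the bundle of relative jet differentials. Let $\mathcal R$ be the first direct image of their tensor product under the family of contractions. It is a coherent sheaf whose support is finite over the disc. The second direct image vanishes, so $\mathcal R$ commutes with restriction to the members of the family. The length of its special fibre is at least its generic rank over the disc. That rank is given by Proposition~\ref{prop_node}, which proves the inequality.

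Equality holds if $\mathcal R$ has no torsion over the disc, that is, if every section of $E_m\otimes L$ near $c^{-1}(o)$ extends to the family. The point $o$ is an isolated terminal hypersurface singularity \cite{Rei83}, and in particular it is algebraizable. By \cite{EM04}, the jet schemes of a terminal local complete intersection are normal. By the Jacobian criterion they are singular at all jets based at $o$, so these jets have codimension at least two. Hence every section of $E_m$ near $c^{-1}(o)$ is a polynomial in the $g^{[j]}$, for functions $g$ on $X_0$. Such sections extend. This proves equality for trivial $L$.
\end{proof}

\subsection{Conclusion of the proof}

In case (1) of Theorem~\ref{Theorem}, Proposition~\ref{prop_Reid} gives a flopping contraction $c$ whose exceptional curves are exactly the rational curves of degree at most $d$. In case (2), $c$ is given. In both cases $R^ic_*=0$ for $i\geq2$. For $b\geq b_0$ and $m\leq Ab$, Proposition~\ref{prop_local_global} then shows that $E_m\otimes L^b$ has no cohomology in degrees two and three, and that
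\[
\dim H^0(X,E_m\otimes L^b)=\chi(X,E_m\otimes L^b)+\sum_o\dim R^1c_*(E_m\otimes L^b)_o .
\]

In case (1), by Propositions~\ref{prop_Reid} and~\ref{prop_width}, the last sum equals
\[
\Coeff\Big(q^m;\ \frac1{(q)_\infty^3}\sum_o\sum_\beta\GV^o_\beta\,\Phi_{bL\cdot\beta}(q)\Big).
\]
In case (2) it is at least this number, by Proposition~\ref{prop_flop}. If $L\cdot\beta\leq d$, every genus zero stable map of class $\beta$ is contracted by $c$, so $\sum_o\GV^o_\beta=\GV_\beta$. If $L\cdot\beta\geq d+1$, then $\Phi_{bL\cdot\beta}$ is divisible by $q^{b(d+1)}$ and does not affect the coefficient of $q^m$. Comparing with \eqref{eqn:chi} gives Theorem~\ref{Theorem}. \qed

\end{document}
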